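\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{inftheorem}{Informal Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Off}{\mathsf{Off}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vr}{\bm{r}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}

\title{A Short Proof of the Single-Sample Prophet Inequality\\ for Subadditive Valuations}
\author{Claude}
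\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chawla and Dang recently proved that one sample per buyer suffices for a constant-factor prophet inequality with monotone subadditive valuations. We give a short, self-contained proof of their theorem. It turns any offline $\alpha$-approximation into an online algorithm with ratio $\alpha/41$, where their ratio is $\alpha/120$. Like theirs, it covers every arrival order and the Game of Googol, and it uses the offline allocator and a score generator as black boxes. The new step is a way to choose tentative bundles from a single sample so that, from the viewpoint of any one bidder, each item has at most one other request in expectation. The cost of competition then cancels against a term in the score guarantee. This removes the need to compare scores with values and the need to pass through three samples.
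\end{abstract}

\section{Introduction}

Online combinatorial allocation asks how to divide $m$ items among $n$ buyers who appear one at a time. Each buyer has a valuation for bundles of items, drawn independently from her own distribution. She reveals it on arrival and must at once be given a bundle of unallocated items. The objective is \emph{welfare}, the total value that the buyers receive. A \emph{prophet inequality} guarantees a fixed fraction of the expected welfare of the best allocation in hindsight.

In a \emph{single-sample} prophet inequality, the algorithm knows nothing about the distributions except one draw from each. This is enough for a constant factor with one item~\cite{AKW14,RWW20} and with XOS valuations~\cite{DKLRS24}. For the larger class of subadditive valuations, Correa and Cristi~\cite{CC23} obtained a constant factor from known distributions, and Chawla and Dang~\cite{CD26a} recently obtained the factor $1/120$ from one sample. Their proof, the only one we know of, analyzes a three-sample algorithm and then invokes a general sample-reduction theorem~\cite{DKLRS24}. We give a shorter proof that works with one sample throughout.

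\begin{inftheorem}\label{thm:informal}
For monotone subadditive valuations, one sample per buyer suffices for an online algorithm with
\[
\E[\Alg]\ge \frac1{41}\,\E[\Opt].
\]
The arrival order may be chosen with knowledge of all valuations and all of the algorithm's coins.
\end{inftheorem}

The other features of the theorem in~\cite{CD26a} are retained. The bound holds in the Game of Googol, and an offline $\alpha$-approximation can replace the exact optimum to give $\alpha/41$. The algorithm makes at most one call per buyer to the offline allocator and one to a score generator, so it is efficient whenever these two routines are. The only outside result in the proof is the minimax theorem for finite games.

\subsection{Overview of the Approach}

We keep the outline of~\cite{CD26a}. Each participating buyer requests a tentative bundle, places random scores on its items, and receives the available items on which her scores exceed a threshold. What changes is the choice of the tentative bundles.

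\paragraph{Scores that pay for competition.}
For a valuation $v$, a bundle $X$, and a constant $\beta<1/2$, the score generator of~\cite{CD26a} draws a vector $\vq$ supported on $X$ such that
\[
\E\bigl[v(\{j:q_j>p_j\})\bigr]\ge \beta\,v(X)+\E[\vq(X)]-\vp(X)
\qquad\text{for all rival scores }\vp\ge0.
\]
Sum this inequality over the buyers, with $\vp$ the maximum of the other buyers' scores. A score on item $j$ is credited once, and it is charged at most once for each other buyer who requests $j$. If there is at most one such buyer in expectation, conditional on the score, then the credits cover the charges.

Chawla and Dang point out that this cancellation occurs when the distributions are known. With three samples, they prove only a weaker bound on the competition, and a surplus of charges remains. They bound the surplus by the winning scores through a quadratic estimate. They then bound the winning scores by the welfare through a second property of the generator.

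\paragraph{One rival request per item from one sample.}
We show that the cancellation can be had from a single sample. Make each buyer a \emph{bidder} with probability $1/5$, and put everyone else in a \emph{pool}. Each bidder draws her own random half of the pool and requests the bundle that the offline allocator gives her against that half.

Now reveal the half drawn by one bidder. A buyer outside this half is exactly as likely to be a bidder as to belong to a fresh random half $B$ of the pool, because $\frac15=\frac45\cdot\frac12\cdot\frac12$. It follows that she requests an item no more often than she receives it in the offline allocation for $B$. That allocation assigns each item at most once, so the expected number of rival requests is at most one.

\paragraph{From highest scores to online allocation.}
A fair coin decides whether a bidder uses her sample to set thresholds or uses her real valuation to claim items. The symmetry between these two roles, as in the Mirror Lemma of~\cite{CC23}, shows that going online loses a factor of at most four.

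\medskip
In all, four parts of the earlier proof disappear: the quadratic estimate, the second property of the generator, the assumption that scores are distinct, and the sample-reduction theorem. Its coupling argument for the competition is replaced by the count just described.

\subsection{Related Work}

\paragraph{Combinatorial prophet inequalities.}
With known distributions, the optimal ratio for XOS buyers is $1/2$~\cite{FGL15}. For subadditive buyers, Correa and Cristi~\cite{CC23} introduced random score generators and proved the ratio $1/6$. MacRury et al.~\cite{MNP26} made this efficient up to an arbitrarily small loss, and Kroll et al.~\cite{KMRS26} improved the ratio to $1/4$. These algorithms need the distributions or many samples from them.

\paragraph{Single-sample guarantees.}
The threshold rule we use for each item is that of Rubinstein, Wang, and Weinberg~\cite{RWW20}. Using only one of each buyer's two valuations goes back to Azar, Kleinberg, and Weinberg~\cite{AKW14}. Random division of the buyers into roles was used for XOS valuations in~\cite{DKLRS24,CD26b}. Cristi and Zhang~\cite{CZ26} and Kaplan and Naori~\cite{KN26} recently reached the optimal ratio $1/2$ for XOS valuations from one sample, for arrival orders fixed before the draws. Like us, they bound competition by comparing many offline runs with a single one. Their bounds count only earlier buyers, whereas the cancellation above needs a bound on all other bidders.

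\paragraph{Sources of the ingredients.}
Lemma~\ref{lem:score} and its proof are due to Chawla and Dang~\cite{CD26a}, who build on the bidding argument of Feldman et al.~\cite{FFGL13}. We reprove the part that we need. Our random halves adapt the two-entry banks of~\cite{CD26a}. Kesselheim et al.~\cite{KRTV13} obtain tentative bundles by solving the offline problem on a random set of buyers together with the current one. Moving one element into a random set, as we do in Section~\ref{subsec:tentative}, is the device behind the sampling lemma of G\"artner and Welzl~\cite{GW01}. Our contribution is Lemma~\ref{lem:competition} and the direct proof that it allows.

\subsection*{AI Disclosure}
This paper, including its proofs, was written by Claude, an AI model made by Anthropic. It has not been refereed or formally verified.

\section{Preliminaries}

\paragraph{Valuations and allocations.}
The buyers are $[n]$ and the items are $[m]$. All valuations lie in the class $\mathcal V$ of monotone functions $v:2^{[m]}\to\R_{\ge0}$ with $v(\varnothing)=0$ and $v(S\cup S')\le v(S)+v(S')$ for all $S,S'$. An allocation is a tuple of disjoint bundles, and $\Opt(\vv)$ is the largest welfare of an allocation for the profile $\vv=(v_1,\dots,v_n)$. An \emph{offline allocator} $\Off$, possibly randomized, maps each profile $\vv$ to an allocation $(\Off_i(\vv))_{i\in[n]}$. It is an \emph{$\alpha$-approximation} if its expected welfare is at least $\alpha\,\Opt(\vv)$ for every $\vv\in\mathcal V^n$.

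\paragraph{Game of Googol.}
An adversary writes down two valuations for each buyer $i$. An independent fair coin makes one of them the sample $s_i$ and the other the real valuation $r_i$. The algorithm sees $\vs$ at the start. It learns $r_i$ when buyer $i$ arrives, and must then irrevocably give her a set $A_i$ of unallocated items. Its welfare is $\Alg=\sum_i r_i(A_i)$. The arrival order may depend on $\vs$, on $\vr$, and on all of the algorithm's coins, which we regard as tossed in advance.

If $s_i$ and $r_i$ are instead independent draws from an unknown distribution, independently across buyers, then conditioning on the unordered pairs $\{s_i,r_i\}$ gives a Game of Googol. It therefore suffices to treat the game.

\paragraph{Notation.}
We write $\vq(S)=\sum_{j\in S}q_j$, $B+i=B\cup\{i\}$, and $B-i=B\setminus\{i\}$. A maximum over the empty set is $0$. A \emph{random half} of a set keeps each element independently with probability $1/2$.

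\section{The Score Generator}

For $\beta>0$, a \emph{$\beta$-score generator} $\varphi$ takes $v\in\mathcal V$ and $X\subseteq[m]$ and draws a vector $\vq\in\R_{\ge0}^m$, zero outside $X$, such that
\begin{equation}\label{eq:score}
\E\bigl[v(\{j:q_j>p_j\})\bigr]\ge \beta\,v(X)+\E[\vq(X)]-\vp(X)
\qquad\text{for every }\vp\in\R_{\ge0}^m.
\end{equation}
In particular, the scores have finite expectation.

\begin{lemma}[\cite{FFGL13,CD26a}]\label{lem:score}
A $\beta$-score generator exists for every $\beta\in(0,1/2)$.
\end{lemma}

\begin{proof}
Let $V=v(X)$. If $V=0$, take $\vq=\bm0$. Otherwise put $\delta=(\frac12-\beta)V/|X|$. For grid vectors $\vx,\vy\in\{0,\delta,2\delta,\dots\}^X$, define
\[
U(\vx,\vy)=v(\{j\in X:x_j\ge y_j\})-\vx(X)+\vy(X).
\]
Subadditivity gives $U(\vx,\vy)+U(\vy,\vx)\ge V$. So against any distribution of $\vy$ on the finite set $\Gamma$ of grid vectors with $\vy(X)\le V$, an independent copy $\vx$ of $\vy$ achieves $\E[U(\vx,\vy)]\ge V/2$. By von Neumann's minimax theorem, one random $\vx\in\Gamma$ then satisfies
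\begin{equation}\label{eq:minimax}
\E[U(\vx,\vy)]\ge V/2
\end{equation}
for every fixed $\vy\in\Gamma$. The case $\vy=\bm0$ says that $\E[\vx(X)]\le V/2$. Hence \eqref{eq:minimax} also holds for grid vectors with $\vy(X)>V$.

Set $q_j=x_j+\delta$ for $j\in X$. Given $\vp$, round its coordinates in $X$ down to a grid vector $\vy$. Then $x_j\ge y_j$ implies $q_j>p_j$, so monotonicity and \eqref{eq:minimax} give
\[
\E\bigl[v(\{j:q_j>p_j\})\bigr]\ge \frac V2+\E[\vx(X)]-\vy(X)\ge \frac V2-\delta|X|+\E[\vq(X)]-\vp(X).
\]
Since $V/2-\delta|X|=\beta V$, this is \eqref{eq:score}.
\end{proof}

This generator solves a game of exponential size. Chawla and Dang~\cite[Section~5]{CD26a} show that exponentially many value and demand queries are needed in general, and they give an efficient generator for a class of set-cover valuations. We use nothing about the generator beyond \eqref{eq:score}, so theirs can be substituted on that class.

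\section{A Single-Sample Combinatorial Prophet Inequality}

The algorithm first gives each buyer an independent role. She joins the \emph{pool} $C$ with probability $4/5$, and otherwise joins the set $L$ of \emph{bidders}. A fair coin then places each bidder among the \emph{sample bidders} $L_s$ or the \emph{real bidders} $L_r$. Only one valuation of each buyer is ever used, namely
\[
v_i=r_i\quad\text{for }i\in L_r,\qquad\qquad v_i=s_i\quad\text{for }i\notin L_r.
\]
For a set $B$ of buyers, $\Off(B)$ denotes a run of $\Off$ in which each $i\in B$ has valuation $v_i$ and everyone else has the zero valuation. Every call to $\Off$ or $\varphi$ has its own independent coins. Algorithm~\ref{alg:main} describes the rest.

\begin{algorithm}[hbt]
\caption{Single-Sample Online Allocation}
\label{alg:main}
\begin{algorithmic}[1]
\State Draw the roles $C,L_s,L_r$. For each buyer $i$, draw an independent random half $C_i$ of $C$.
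\State Call \textsc{Bid}$(i)$ for each $i\in L_s$, and set $\tau_j\gets\max_{i\in L_s}q_{i,j}$ for each item $j$.
\For{each arriving buyer $i$}
  \State If $i\notin L_r$, give her nothing.
  \State If $i\in L_r$, call \textsc{Bid}$(i)$ and give her every unallocated item $j$ with $q_{i,j}>\tau_j$.
\EndFor
\Statex
\Procedure{Bid}{$i$}
  \State Compute the tentative bundle $X_i\gets\Off_i(C_i+i)$ and draw $\vq_i\sim\varphi(v_i,X_i)$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

The procedure \textsc{Bid}$(i)$ reads only $v_i$ and the samples of the pool, so the algorithm is online.

\begin{theorem}\label{thm:main}
Let $\Off$ be an $\alpha$-approximation and let $\varphi$ be a $\beta$-score generator. In the single-sample Game of Googol, under any arrival order, Algorithm~\ref{alg:main} satisfies
\[
\E[\Alg]\ge\frac{\alpha\beta}{20}\,\E[\Opt(\vr)].
\]
\end{theorem}

Taking $\beta=20/41$ in Lemma~\ref{lem:score} gives the result announced in the introduction.

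\begin{corollary}[Informal Theorem~\ref{thm:informal} restated]
Every offline $\alpha$-approximation yields a single-sample algorithm for the Game of Googol with $\E[\Alg]\ge\frac{\alpha}{41}\E[\Opt(\vr)]$. An exact allocator gives the ratio $1/41$.
\end{corollary}

Whatever the roles are, each $v_i$ is an independent uniform choice between buyer $i$'s two valuations. Thus $\vv$ is independent of the roles and has the same law as $\vr$. \emph{We condition on $\vv$ throughout Sections~\ref{subsec:tentative}--\ref{subsec:online}}, and prove that $\E[\Alg]\ge\frac{\alpha\beta}{20}\Opt(\vv)$.

\subsection{Value and Competition of the Tentative Bundles}\label{subsec:tentative}

Let $B$ be one more independent random half of $C$, used only in the analysis. Both lemmas below compare the bidders' requests with the single allocation $\Off(B)$. We begin with the tentative welfare $T=\sum_{i\in L}v_i(X_i)$.

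\begin{lemma}\label{lem:tentative}
$\E[T]\ge\frac{\alpha}{5}\Opt(\vv)$.
\end{lemma}

\begin{proof}
The pair $(L,C_i)$ has the same law as $(L,B)$. Buyer $i$ lies in $L$ with probability $1/5$ and in $B$ with probability $2/5$. Both events are independent of $B+i$, which is determined by the other buyers. Therefore
\[
\E\bigl[\one[i\in L]\,v_i(X_i)\bigr]
=\frac15\,\E\bigl[v_i(\Off_i(B+i))\bigr]
=\frac12\,\E\bigl[\one[i\in B]\,v_i(\Off_i(B))\bigr].
\]
So $\E[T]$ is half the expected welfare of $\Off(B)$. Restricting an optimal allocation for $\vv$ to the buyers in $B$ keeps $\frac25\Opt(\vv)$ in expectation, and hence $\E[T]\ge\frac12\cdot\alpha\cdot\frac25\Opt(\vv)$.
\end{proof}

For a bidder $k$, let $d_{k,j}=|\{i\in L-k:j\in X_i\}|$ count the other bidders who request item $j$. The next lemma is the main step.

\begin{lemma}\label{lem:competition}
For every buyer $k$ and item $j$, we have $\E[d_{k,j}\mid k\in L,\ C_k,\ \vq_k]\le1$.
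\end{lemma}

\begin{proof}
Each buyer independently falls into one of the five sets
\[
L,\qquad B\setminus C_k,\qquad C\setminus(B\cup C_k),\qquad C_k\cap B,\qquad C_k\setminus B,
\]
each with probability $1/5$. From now on, condition on $k\in L$ and on $C_k$. The vector $\vq_k$ then depends only on the coins of $k$'s own calls, so it is independent of $d_{k,j}$ and can be ignored.

For each buyer $i\ne k$, the conditioning reveals only whether she lies in one of the last two sets, so the buyers remain independent. If $i\in C_k$, she is not in $L$. Otherwise she is in $L$ with probability $1/3$ and in $B$ with probability $1/3$. In both cases $\Pr[i\in L]\le\Pr[i\in B]$.

The pairs $(L,C_i)$ and $(L,B)$ still have the same law, and $B+i$ is still determined by the buyers other than $i$. Thus
\begin{align*}
\Pr[i\in L,\ j\in X_i]
&=\Pr[i\in L]\cdot\Pr[j\in\Off_i(B+i)]\\
&\le\Pr[i\in B]\cdot\Pr[j\in\Off_i(B+i)]
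=\Pr[i\in B,\ j\in\Off_i(B)].
\end{align*}
Sum over $i\ne k$. The right-hand sides add up to at most $1$, because $\Off(B)$ gives item $j$ to at most one buyer.
\end{proof}

\subsection{Welfare of the Highest Bidders}

For a bidder $i$, let $p_{i,j}=\max_{k\in L-i}q_{k,j}$ be her highest rival score on item $j$, and let $W_i=\{j:q_{i,j}>p_{i,j}\}$ be the set of items she wins outright. Put $H=\sum_{i\in L}v_i(W_i)$.

\begin{lemma}\label{lem:highest}
$\E[H]\ge\beta\,\E[T]$.
\end{lemma}

\begin{proof}
Given $L$ and the tentative bundles, the score vectors are independent, so $\vq_i$ is independent of $\vp_i$. Applying \eqref{eq:score} to each bidder and summing gives
\[
\E[H]\ge\beta\,\E[T]+\E\Bigl[\sum_{k\in L}\vq_k(X_k)\Bigr]-\E\Bigl[\sum_{i\in L}\vp_i(X_i)\Bigr].
\]
Bound each maximum $p_{i,j}$ by the sum $\sum_{k\in L-i}q_{k,j}$. Then Lemma~\ref{lem:competition} gives
\[
\E\Bigl[\sum_{i\in L}\vp_i(X_i)\Bigr]
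\le\E\Bigl[\sum_{k\in L}\sum_{j\in[m]}q_{k,j}\,d_{k,j}\Bigr]
\le\E\Bigl[\sum_{k\in L}\sum_{j\in[m]}q_{k,j}\Bigr]
=\E\Bigl[\sum_{k\in L}\vq_k(X_k)\Bigr].\qedhere
\]
\end{proof}

\subsection{Welfare of the Online Allocation}\label{subsec:online}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on $L$ and on all the scores. With $\vv$ fixed, \textsc{Bid} does not depend on how $L$ is split into $L_s$ and $L_r$, so this split is still given by independent fair coins.

Fix $i\in L$ and condition on $i\in L_r$. Let $\rho_j=\max_{k\in L_r-i}q_{k,j}$, recall that $\tau_j=\max_{k\in L_s}q_{k,j}$, and define
\[
G=\{j\in W_i:\tau_j\ge\rho_j\},\qquad G'=\{j\in W_i:\rho_j\ge\tau_j\}.
\]
On an item of $G$, buyer $i$ exceeds the threshold and no other real bidder does. Hence $G\subseteq A_i$ under every arrival order. Exchanging $L_s$ with $L_r-i$ preserves the law of the split and exchanges $G$ with $G'$, so these two sets have the same law. They also cover $W_i$. By monotonicity and subadditivity,
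\[
\E[v_i(A_i)\mid i\in L_r]\ge\tfrac12\,\E[v_i(G)+v_i(G')\mid i\in L_r]\ge\tfrac12\,v_i(W_i).
\]
Each bidder lies in $L_r$ with probability $1/2$, and in that case $v_i=r_i$. Summing over the bidders and applying Lemmas~\ref{lem:highest} and~\ref{lem:tentative}, we get
\[
\E[\Alg]\ge\frac14\,\E[H]\ge\frac\beta4\,\E[T]\ge\frac{\alpha\beta}{20}\,\Opt(\vv).
\]
Averaging over $\vv$, which has the law of $\vr$, completes the proof.
\end{proof}

\subsection{Extension to the Three-Sample Setting}

The main theorem is now proved. For completeness, we show that the same argument also recovers the intermediate result of~\cite[Theorem~4.1]{CD26a}, which obtains $1/30$ of the welfare of an arbitrary allocator from three samples. Here the adversary writes down four valuations for each buyer, and an independent uniform permutation labels them $c_i^0,c_i^1,s_i,r_i$. The first three are samples.

\begin{proposition}
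For every offline allocator $\Off$, some algorithm for the three-sample Game of Googol satisfies $\E[\Alg]\ge\frac1{17}\E\bigl[\sum_i r_i(\Off_i(\vr))\bigr]$.
\end{proposition}

\begin{proof}
Make two changes to Algorithm~\ref{alg:main}. Each buyer is now a bidder with probability $1/2$. Bidder $i$ requests $X_i=\Off_i(\vz^{(i)})$, where $z^{(i)}_i=v_i$ and, as in~\cite{CD26a}, each other coordinate $\ell$ is a fresh uniform choice between $c_\ell^0$ and $c_\ell^1$. The triples $(c_i^0,c_i^1,v_i)$ are independent of the roles, and each $\vz^{(i)}$ has the law of $\vr$. So $\E[T]=\frac12\E[\sum_i r_i(\Off_i(\vr))]$.

To bound the competition, condition on $k\in L$ and on $\vz^{(k)}$. Let $\vy$ be a profile of fresh uniform choices between $c_\ell^0$ and $c_\ell^1$. For $i\ne k$, let $u_i$ be the one of $c_i^0,c_i^1$ that was not chosen for $\vz^{(k)}$. Then $u_i$ and $v_i$ have the same conditional law and are independent of $\vy_{-i}$. Since $\vy$ chooses $u_i$ with probability $1/2$,
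\[
\Pr[i\in L,\ j\in X_i]=\tfrac12\Pr[j\in\Off_i(u_i,\vy_{-i})]\le\Pr[j\in\Off_i(\vy)].
\]
Summing over $i\neq k$ gives $\E[d_{k,j}\mid k\in L,\ \vz^{(k)},\ \vq_k]\le1$. The proofs of $\E[H]\ge\beta\,\E[T]$ and $\E[\Alg]\ge\frac14\E[H]$ now apply as before, with $\vv$ added to the conditioning in the first step of each. Take $\beta=8/17$.
\end{proof}

\begin{thebibliography}{DKL{\etalchar{+}}24}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AKW14]{AKW14}
P.~D. Azar, R.~Kleinberg, and S.~M. Weinberg.
Prophet inequalities with limited information.
In \emph{SODA}, pages 1358--1377, 2014.

\bibitem[CC23]{CC23}
J.~Correa and A.~Cristi.
A constant factor prophet inequality for online combinatorial auctions.
In \emph{STOC}, pages 686--697, 2023.

\bibitem[CD26a]{CD26a}
S.~Chawla and T.~Dang.
A constant-factor single-sample prophet inequality for subadditive valuations.
arXiv:2611.31685, 2026.

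\bibitem[CD26b]{CD26b}
S.~Chawla and T.~Dang.
Single-sample prophet inequalities: A combinatorial to single-item reduction.
arXiv:2610.03660, 2026.

\bibitem[CZ26]{CZ26}
A.~Cristi and J.~Zhang.
An optimal single-sample prophet inequality for XOS valuations.
arXiv:2612.38511, 2026.

\bibitem[DKLRS24]{DKLRS24}
P.~D\"utting, T.~Kesselheim, B.~Lucier, R.~Reiffenh\"auser, and S.~Singla.
Online combinatorial allocations and auctions with few samples.
In \emph{FOCS}, pages 1231--1250, 2024.

\bibitem[FFGL13]{FFGL13}
M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier.
Simultaneous auctions are (almost) efficient.
In \emph{STOC}, pages 201--209, 2013.

\bibitem[FGL15]{FGL15}
M.~Feldman, N.~Gravin, and B.~Lucier.
Combinatorial auctions via posted prices.
In \emph{SODA}, pages 123--135, 2015.

\bibitem[GW01]{GW01}
B.~G\"artner and E.~Welzl.
A simple sampling lemma: Analysis and applications in geometric optimization.
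\emph{Discrete \& Computational Geometry}, 25(4):569--590, 2001.

\bibitem[KMRS26]{KMRS26}
T.~Kroll, C.~MacRury, R.~Reiffenh\"auser, and S.~M. Sundaram.
An efficient $1/4$-competitive prophet inequality for subadditive combinatorial allocations.
arXiv:2612.11643, 2026.

\bibitem[KN26]{KN26}
H.~Kaplan and D.~Naori.
Optimal single-sample prophet inequalities for matching with vertex arrivals and combinatorial auctions with XOS valuations.
arXiv:2612.42074, 2026.

\bibitem[KRTV13]{KRTV13}
T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking.
An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions.
In \emph{ESA}, pages 589--600, 2013.

\bibitem[MNP+26]{MNP26}
C.~MacRury, R.~Neogi, K.~Pashkovich, S.~Singla, S.~M. Sundaram, and C.~Swamy.
Efficient algorithms for online subadditive combinatorial allocations.
arXiv:2610.09050, 2026.

\bibitem[RWW20]{RWW20}
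A.~Rubinstein, J.~Z. Wang, and S.~M. Weinberg.
Optimal single-choice prophet inequalities from samples.
In \emph{ITCS}, pages 60:1--60:10, 2020.

\end{thebibliography}

\end{document}
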